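\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ra}{\rightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
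\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheoremstyle{para}{11pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[thm]{}
\numberwithin{equation}{thm}

\begin{document}
\title{The Grunwald problem for nonreduced group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G12; Secondary 11R58, 14G17, 14L15}
\keywords{Grunwald problem, infinitesimal group scheme, fppf torsor, weak approximation, $p$-curvature}

\begin{abstract}
The Grunwald problem asks whether torsors given over finitely many completions of a global field can be approximated by a single global torsor. We solve it at the finite places of $\bF_q(t)$ for every finite connected $\bF_q$-group scheme, with no assumption on the characteristic, the height, or the solvability of the group. More generally, we reduce the problem at these places for an affine $\bF_q$-group scheme of finite type to the problem for its reduced subgroup. The proof describes torsors by connections and uses $p$-curvature to pass to additive equations in differential forms. The obstructions to solving these equations are then removed by a polynomial change of variable.
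\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global field, let $G$ be a finite $K$-group scheme, and let $S$ be a finite set of places of $K$. The \emph{Grunwald problem} asks whether the map of sets of fppf torsors
\[
H^1(K, G) \ra \prod_{v \in S} H^1(K_v, G) \tag{$\star$}
\]
has dense image. For a constant $G$ the target is discrete, and the question is that of finding a Galois algebra with prescribed completions. Wang \cite{Wan48} showed that the answer is negative for $K = \mathbb{Q}$, $G = \mathbb{Z}/8\mathbb{Z}$, and $S = \{2\}$, so one usually asks for density whenever $S$ avoids a fixed finite set of places. Over number fields, even this form implies a positive answer to the inverse Galois problem for $G$, see \cite{Har07}. After the work of Neukirch \cite{Neu79} and of Harpaz and Wittenberg \cite{HW20}, it was recently established for all solvable $G$ by Demeio \cite{Dem26}.

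In characteristic $p$ there are many more finite group schemes, and the target of ($\star$) need no longer be discrete. For commutative $G$, the closure of the image is described by Poitou--Tate duality \cite{Ces15b}; see also \cite{Don24} for homogeneous spaces of arbitrary commutative affine groups. Density in ($\star$) amounts to weak approximation for a homogeneous space $\GL_n/G$. Weak approximation for homogeneous spaces with noncommutative stabilizers has been studied by Demarche and Harari \cite{DH21} when the stabilizers are reductive, and by \DJ{}onlagi\'{c} \cite{Don25} when they are smooth and connected.

To our knowledge, the problem has remained open for general noncommutative nonreduced $G$, already when $K = \bF_q(t)$ and $G$ is defined over $\bF_q$. One cannot reduce to commutative groups by means of a composition series: every restricted Lie algebra gives rise to a finite connected group scheme, and the simple ones have not been classified in characteristics $2$ and $3$. Nor can one count on the rationality of $\GL_n/G$, since Noether's problem has a negative answer for some finite connected group schemes over algebraically closed fields \cite{Noe26}. We show that density nevertheless holds over $\bF_q(t)$ once the single place $\infty$ is excluded.

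To include other function fields in the statement, fix a finite field $\bF$ and call a finite set $S$ of places of a global field $K \supset \bF$ \emph{sparse} if, for every $d$, it has at most as many places of degree $d$ over $\bF$ as there are monic irreducible polynomials of degree $d$ in $\bF[t]$. For instance, every finite set of finite places of $\bF(t)$ is sparse, and so is every finite set of places of pairwise distinct degrees.

\begin{thm} \label{main}
Let $\bF$ be a finite field, and let $G$ be an affine $\bF$-group scheme of finite type.
\begin{enumerate}[label={\upshape(\alph*)}]
\item \label{main-a} If $G$ is finite and connected, then the map
\[
H^1(\bF(t), G) \ra \prod_{v \neq \infty} H^1(\bF(t)_v, G)
\]
has dense image.
\item \label{main-b} In general, the map in {\upshape\ref{main-a}} has dense image for $G$ if it has dense image for $G_\red$.
\item \label{main-c} Under the assumptions of either {\upshape\ref{main-a}} or {\upshape\ref{main-b}}, the map {\upshape($\star$)} has dense image for every global field $K \supset \bF$ and every sparse set $S$ of its places.
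\end{enumerate}
\end{thm}

\begin{cor}
For a finite $\bF$-group scheme $G$, the Grunwald problem at the finite places of $\bF(t)$ has a positive answer if and only if it has one for the \'{e}tale group $\pi_0(G)$. In particular, the answer is positive whenever $\pi_0(G)$ is a constant $p$-group or a constant symmetric group.
\end{cor}

\begin{proof}
Since $\bF$ is perfect, $G_\red \ra \pi_0(G)$ is an isomorphism. Thus, one implication is Theorem \ref{main}~\ref{main-b}, and the other holds because the maps $H^1(K_v, G) \ra H^1(K_v, \pi_0(G))$ are continuous and surjective. For a symmetric group or a $p$-group, $\GL_n/\pi_0(G)$ is stably rational (see \cite{Gas59} for $p$-groups), so it satisfies weak approximation and Lemma \ref{top} applies.
\end{proof}

\begin{rem}
We do not know whether the place $\infty$ may be included in Theorem \ref{main}, or whether sparseness may be dropped. Our argument uses polynomial maps that are wildly ramified at $\infty$, and it loses control of the torsor there. It also needs $G$ to be defined over $\bF$, so that $G$ is unchanged by pullback along such maps.
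\end{rem}

\begin{rem}
Several ingredients of the proof have precedents. The equations of \S\ref{cartier} are those by which Artin and Milne \cite{AM76} describe the flat cohomology of commutative groups of height one, and Proposition \ref{global} is an explicit Poitou--Tate argument for such groups. The modification of a connection by forms with values in the centralizer of its $p$-curvature is a basic device in \cite{BB07} and \cite{CZ15}. Splitting Brauer classes of $k(t)$ by a rational change of variable is a classical approach to the unirationality of conic bundles, pursued by Yanchevski\u{\i} and by Mestre, see, for instance, \cite{Mes94}.
\end{rem}

\begin{eg}
Let $\fg \subset \Mat_n(\bF)$ be a restricted Lie subalgebra, let $G \subset \GL_n$ be the corresponding group of height at most one, and set $\partial = d/ds$. In the dictionary of \S\ref{conn}, with $t = s^p$, the $G$-torsors give exactly the connections $\partial + a$ with $a$ valued in $\fg$ that satisfy the nonlinear differential equation
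\[
(\partial + a)^p = 0.
\]
Theorem \ref{main} therefore shows that any solutions $a_v \in \fg \otimes \bF(s)_v$, given at finitely many finite places $v$, can be simultaneously approximated by a solution $a \in \fg \otimes \bF(s)$. For $\fg = \Mat_n(\bF)$ this is clear, because the solutions are the $h^{-1}\partial(h)$ with $h \in \GL_n$. This parametrization has no direct analogue when $\fg$ is not the Lie algebra of a smooth group, as happens for the Witt algebra $\Der_{\bF}(\bF[y]/(y^p))$ with $p \ge 5$.
\end{eg}

\begin{pp}[The contents of the paper]
In \S\ref{cartier}, we study additive equations that involve the Cartier operator and show that their local and global obstructions vanish over extensions whose degrees are divisible by a high power of $p$. In \S\ref{conn}, we reduce approximation on a homogeneous space with stabilizers of height one to such an equation. The required extensions are constructed in \S\ref{line}; the point is that they may be chosen to be rational function fields. In \S\ref{proof}, we combine these results and deduce Theorem \ref{main} by induction along Frobenius. The appendix recalls the topology on sets of torsors.
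\end{pp}

\begin{pp}[Conventions] \label{conv}
Throughout, $\bF$ has $q$ elements, and all fields have characteristic $p$. The \emph{local degree} of a place $w \mid v$ in an extension $K'/K$ of global fields is $[K'_w : K_v]$. We often use the fact that $K_v/K$ is a separable extension. A group scheme has \emph{height at most one} if it is killed by its relative Frobenius. For a vector or a matrix $h$, we write $h^{(p)}$ for the result of raising its entries to the $p$-th power.

For a local or a global field $E$, we set $\Omega_E = \Omega_{E/E^p}$, which is a line over $E$. The Cartier operator $C\colon \Omega_E \ra \Omega_E$ is given, for any $\tau \in E - E^p$, by
\[
\textstyle C\big(\sum_{j = 0}^{p - 1} \tau^j g_j^p \, d\tau\big) = g_{p - 1}\, d\tau \qquad \text{for } g_j \in E.
\]
If $E$ is local with ring of integers $\cO_E$ and uniformizer $z$, then a form is \emph{integral} if it lies in $\cO_E\, dz$.
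\end{pp}

\section{Cartier equations over local and global fields} \label{cartier}

Let $K$ be a global field, let $M \in \Mat_r(K)$, and let $\gamma \in \Omega_K^r$. This section concerns the \emph{Cartier equation}
\[
\Psi(\omega) = \gamma, \qquad \text{where} \quad \Psi(\omega) = C\omega - M\omega.
\]
Here $\omega$ ranges over $\Omega_E^r$ for a finite separable extension $E$ of $K$ or of some $K_v$.

\begin{pp}[The residue pairing] \label{pairing}
For a local field $E$ with residue field $k$, the pairing
\[
\textstyle \langle f, \omega \rangle_E = \sum_i \Tr_{k/\bF_p} \Res(f_i \omega_i)
\]
makes $E^r$ and $\Omega_E^r$ Pontryagin dual. For a finite separable $E'/E$, one has
\begin{equation} \label{trace}
\langle f, \omega \rangle_{E'} = \langle \Tr_{E'/E} f, \omega \rangle_E \qquad \text{for } f \in E'^r \text{ and } \omega \in \Omega_E^r.
\end{equation}
The sum $\langle\ ,\ \rangle_K$ of the local pairings makes the adelic groups $\bA_K^r$ and $\Omega_K^r \otimes_K \bA_K$ Pontryagin dual, and their discrete subgroups $K^r$ and $\Omega_K^r$ are annihilators of each other. For these facts, see \cite[Ch.~II]{Ser88} and \cite[Ch.~IV, \S2]{Wei74}.

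Since $f\, C\omega = C(f^p \omega)$ and $\Res(C\omega)^p = \Res(\omega)$, the adjoint of $\Psi$ is
\[
\Psi^*(f) = f^{(p)} - M^{\mathrm{t}} f.
\]
The map $\Psi^*$ is a finite endomorphism of $\mathbb{G}_a^r$. In particular, if $f$ has entries in a separable extension of $K$ and $\Psi^*(f) \in K^r$, then the entries of $f$ are separable algebraic over $K$. We let
\[
V = \{ f \in (K^s)^r \mid \Psi^*(f) = 0 \},
\]
which is a finite group, and we let $\wt{K}/K$ be the finite Galois extension generated by the entries of the elements of $V$.
\end{pp}

\begin{lemma} \label{local}
Let $v$ be a place of $K$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item \label{local-a} If $M$ and $\gamma$ are integral at $v$, then $\Psi(\omega) = \gamma$ has an integral solution over $K_v$.
\item \label{local-b} For a finite separable $E/K_v$, the image of $\Psi$ on $\Omega_E^r$ is the annihilator of the kernel of $\Psi^*$ on $E^r$, and the annihilator of the kernel of $\Psi$ is $\Psi^*(E^r)$.
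\item \label{local-c} If, in addition, $\ord_p [E : K_v] > \ord_p [\wt{K} : K]$, then $\Psi(\omega) = \gamma$ has a solution over $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a uniformizer of $E$. The additive map $\sigma(f\, dz) = z^{p - 1} f^p\, dz$ is a section of $C$. Set $\Lambda_m = z^m \cO_E^r\, dz$ and choose $c \ge 0$ such that $z^c M$ is integral. For $m \ge 2c$, we have
\[
\sigma(\Lambda_m) \subset \Lambda_m \qquad \text{and} \qquad \sigma(M\Lambda_m) \subset \Lambda_{p(m - c) + p - 1} \subset \Lambda_{m + 1}.
\]
Thus, for $\delta \in \Lambda_m$, the series $\omega = \sum_{i \ge 0} (\sigma M)^i \sigma \delta$ converges in $\Lambda_m$. It satisfies $\omega = \sigma(M\omega + \delta)$, and hence $\Psi(\omega) = \delta$. In other words,
\begin{equation} \label{open}
\Psi(\Lambda_m) \supset \Lambda_m \qquad \text{for } m \ge 2c.
\end{equation}
\begin{enumerate}[label={(\alph*)}]
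\item Take $E = K_v$ and $m = c = 0$ in \eqref{open}.

\item By \eqref{open}, the map $\Psi$ is open. Its image is therefore closed, and the annihilator of this image is $\Ker \Psi^*$, which gives the first claim. A continuous character that vanishes on $\Ker \Psi$ factors through a continuous character of the open subgroup $\Psi(\Omega_E^r)$. The latter character extends to $\Omega_E^r$, which gives the second claim.

\item Set $E_1 = E \cap \wt{K}K_v$. The degree $[E_1 : K_v]$ divides $[\wt{K} : K]$, so $p \mid [E : E_1]$. By \S\ref{pairing}, every $f \in E^r$ with $\Psi^*(f) = 0$ lies in $E_1^r$, and hence $\Tr_{E/K_v} f = 0$. Due to \eqref{trace}, we get $\langle f, \gamma \rangle_E = 0$, and it remains to apply \ref{local-b}. \qedhere
\end{enumerate}
\end{proof}

An everywhere locally solvable Cartier equation may still have global obstructions to solvability or to approximation. These disappear under the same kind of condition on the degree.

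\begin{prop} \label{global}
Suppose that $\Psi(\omega) = \gamma$ has a solution $\omega_v$ over $K_v$ for every place $v$. Let $S$ be a finite set of places of $K$, and let $K'/K$ be a finite separable extension with
\[
\ord_p [K' : K] > \ord_p [\wt{K} : K].
\]
Then there are solutions over $K'$ that are arbitrarily close to $\omega_v$ at every place above every $v \in S$.
\end{prop}

\begin{proof}
By Lemma \ref{local}~\ref{local-a}, we may change the $\omega_v$ for $v \notin S$ to arrange that $\omega_\bA = (\omega_v)_v$ be adelic. After replacing $K$ by $K' \cap \wt{K}$, we may assume that $K'$ and $\wt{K}$ are linearly disjoint over $K$ and that $p \mid [K' : K]$.

Fix open subgroups of $\Omega_{K'_w}^r$ for the places $w$ above $S$. Let $U \subset \Omega_{K'}^r \otimes \bA_{K'}$ be the group of those elements of $\Ker \Psi$ whose components above $S$ lie in these subgroups. It suffices to prove that
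\[
\omega_\bA \in U + \Omega_{K'}^r.
\]
Since $\Omega_{K'}^r$ is discrete, $\Ker \Psi$ is open in the closed subgroup $\Psi^{-1}(\Omega_{K'}^r)$. Therefore, $U + \Omega_{K'}^r$ is an open subgroup of $\Psi^{-1}(\Omega_{K'}^r)$, and so is closed. By the duality of \S\ref{pairing}, we need only show that every $\eta \in K'^r$ that annihilates $U$ also annihilates $\omega_\bA$.

For $w$ not above $S$, the group $U$ contains the kernel of $\Psi$ on $\Omega_{K'_w}^r$. By Lemma \ref{local}~\ref{local-b}, the equation $\Psi^*(f) = \eta$ then has a solution over $K'_w$, and any such solution is separable algebraic over $K'$. Thus, the solutions in $(K^s)^r$ form a coset of $V$. The Galois extension of $K'\wt{K}$ that they generate splits completely at every place not above $S$, because the completion at such a place contains the entries of one solution and of all the elements of $V$. By the Chebotarev density theorem, this extension is trivial, so
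\[
\eta = \Psi^*(f) \qquad \text{for some } f \in (K'\wt{K})^r.
\]
The map $g \mapsto gf - f$ is a cocycle of $\Gal(K'\wt{K}/K') = \Gal(\wt{K}/K)$ with values in $V \subset \wt{K}^r$. By the additive form of Hilbert's Theorem 90, it equals $g \mapsto gf_0 - f_0$ for some $f_0 \in \wt{K}^r$. Then $f - f_0 \in K'^r$, and $\eta_0 = \Psi^*(f_0)$ lies in $K^r$ because $\Psi^*$ kills $V$. By using \eqref{trace} and the residue theorem, we conclude that
\[
\langle \eta, \omega_\bA \rangle_{K'} = \langle \eta_0, \omega_\bA \rangle_{K'} + \langle f - f_0, \gamma \rangle_{K'} = [K' : K]\, \langle \eta_0, \omega_\bA \rangle_K + 0 = 0. \qedhere
\]
\end{proof}

\section{Points of homogeneous spaces as connections} \label{conn}

Let $K$ be a global field, and let $Z$ be a $K$-scheme with a left action of $\GL_n$ such that $Z_{\ov{K}}$ is equivariantly isomorphic to $\GL_n/N$ for a subgroup $N$ of height at most one. In particular, $Z$ is smooth and affine. We do not assume that $Z(K) \neq \emptyset$. Let $S$ be a nonempty finite set of places of $K$, and for $v \in S$ let $U_v \subset Z(K_v)$ be a nonempty open subset. The goal of this section is Proposition \ref{reduce}, which reduces the search for a point in the $U_v$ to a Cartier equation.

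\begin{pp}[The setup]
Choose a $\tau \in K$ that is a uniformizer at every $v \in S$, and set
\[
s = \tau^{1/p}, \qquad L = K^{1/p} = K(s), \qquad \partial = d/ds \in \Der_K(L).
\]
In this section, $E$ denotes either a finite separable extension of $K$ or a completion $K_v$ with $v \in S$. Then $L_E = L \otimes_K E$ is the field $E^{1/p}$, and the kernel of $\partial$ on $L_E$ is $E$. We let $\partial$ act on $L_E^n$ coordinatewise. A \emph{connection} is an $E$-linear endomorphism of $L_E^n$ of the form $\partial + a$ with $a \in \Mat_n(L_E)$.

By Cartier's theorem \cite[Thm.~5.1]{Kat70}, a connection $x$ satisfies $x^p = 0$ if and only if
\[
x = k \circ \partial \circ k^{-1} \qquad \text{for some } k \in \GL_n(L_E).
\]
The possible $k$ are the invertible matrices whose columns are killed by $x$, and they form a single coset of $\GL_n(E)$ under right multiplication. If $x^p = 0$, then the operator
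\begin{equation} \label{proj}
\textstyle P_x = \sum_{i = 0}^{p - 1} \frac{(-s)^i}{i!}\, x^i
\end{equation}
satisfies $x P_x = 0$, as the sum telescopes, and it is the identity on $\Ker x$.
\end{pp}

\begin{lemma} \label{orbit}
There is a $z \in Z(L)$ such that $Z(E) \subset \GL_n(L_E) z$ for every $E$.
\end{lemma}

\begin{proof}
Let $H$ be the Frobenius kernel of $\GL_n$; it is normal and contains $N$. The formation of the quotient $H \backslash Z = \Spec \cO(Z)^H$ commutes with field extension, so this quotient is a torsor under $\GL_n/H \cong \GL_n$. The torsor is trivial by Hilbert's Theorem 90, so there is a morphism
\[
\pi\colon Z \ra \GL_n \qquad \text{with} \qquad \pi(hz') = h^{(p)} \pi(z').
\]
Over $\ov{K}$, the fiber $D = \pi^{-1}(1)$ is a quotient of $H$, so $\cO(D) \otimes \ov{K}$ embeds into $\cO(H) \otimes \ov{K}$. Consequently, $f^p \in K$ for every $f \in \cO(D)$. The map $f \mapsto (f^p)^{1/p}$ is then a point $z \in D(L)$, and $z$ is the only point of $D$ with values in any given field extension of $L$.

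For $z' \in Z(E)$, let $h \in \GL_n(L_E)$ be the matrix with $h^{(p)} = \pi(z')$. Then $h^{-1} z' \in D(L_E)$, so $z' = hz$.
\end{proof}

\begin{pp}[The connections that fix $z$] \label{fix}
Let $\Gamma$ be the affine $K$-group scheme given by
\[
\Gamma(R) = \GL_n(L \otimes_K R) \rtimes \mathrm{Aut}_{R\text{-alg}}(L \otimes_K R).
\]
It acts faithfully on the $K$-vector space $L^n$, and it acts on the Weil restriction $R \mapsto Z(L \otimes_K R)$. Its Lie algebra consists of the operators $g\partial + a$ with $g \in L$ and $a \in \Mat_n(L)$. Let
\[
\fe \subset \End_K(L^n)
\]
be the Lie algebra of the scheme-theoretic stabilizer of $z$ in $\Gamma$. Being the Lie algebra of a subgroup scheme, $\fe$ is closed under $p$-th powers. Explicitly, $g\partial + a$ lies in $\fe$ if and only if
\[
g \cdot (\partial \circ z) + a \cdot z = 0 \qquad \text{in the tangent space } \Der_K(\cO(Z), L),
\]
where $a \cdot z$ denotes the infinitesimal action of $a$. This condition is $L$-linear in $(g, a)$, so $\fe$ is also closed under left multiplication by $L$.

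The connections that lie in $\fe \otimes_K E$ are the $E$-points of an affine linear subspace $\cC$ of $\fe$ defined over $K$ (a priori, $\cC$ could be empty). For $k \in \GL_n(L_E)$, we have
\begin{equation} \label{dict}
k^{-1} z \in Z(E) \qquad \text{if and only if} \qquad k \partial k^{-1} \in \cC(E).
\end{equation}
Indeed, the point $k^{-1}z\colon \cO(Z) \ra L_E$ takes values in $E$ if and only if its composite with $\partial$ vanishes. This says that $\partial$ lies in the Lie algebra of the stabilizer of $k^{-1}z$, which is $k^{-1} (\fe \otimes_K E) k$.
\end{pp}

\begin{lemma} \label{nbhd}
For each $v \in S$, there are an $x_v \in \cC(K_v)$ with $x_v^p = 0$ and a neighborhood $\cW_v \subset \cC(K_v)$ of $x_v$ such that every $x \in \cW_v$ with $x^p = 0$ has the form $k \partial k^{-1}$ with $k^{-1} z \in U_v$.
\end{lemma}

\begin{proof}
By Lemma \ref{orbit}, there is a $k_v \in \GL_n(L_{K_v})$ with $k_v^{-1} z \in U_v$. Set $x_v = k_v \partial k_v^{-1}$, which lies in $\cC(K_v)$ by \eqref{dict}. For $x \in \cC(K_v)$, let $k(x)$ be the matrix obtained by applying the operator $P_x$ of \eqref{proj} to the columns of $k_v$. It depends continuously on $x$, and $k(x_v) = k_v$, so $k(x)$ is invertible for $x$ near $x_v$. If, moreover, $x^p = 0$, then $x = k(x) \partial k(x)^{-1}$, so $k(x)^{-1} z \in Z(K_v)$ by \eqref{dict}. This point tends to $k_v^{-1} z$ as $x$ tends to $x_v$, because $Z(K_v)$ carries the topology induced from $Z(L_{K_v})$.
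\end{proof}

\begin{prop} \label{reduce}
There is a Cartier equation over $K$, with $M$ and $\gamma$ integral at every $v \in S$, that has the following property. Let $K'/K$ be finite separable, let $S' \subset S$, and for each $v \in S'$ let $w(v) \mid v$ be a place of $K'$ of local degree $1$. If the equation has a solution over $K'$ that is integral at every $w(v)$, then there is a point of $Z(K')$ whose image in $Z(K'_{w(v)}) = Z(K_v)$ lies in $U_v$ for every $v \in S'$.
\end{prop}

\begin{proof}
We use the $K$-basis $\{ s^j e_i \}$ of $L^n$, where $0 \le j < p$ and the $e_i$ are the standard vectors, and we let $\|\cdot\|_v$ denote the largest absolute value of a matrix entry of an operator. Multiplication by an element of $\cO_v^{1/p} = \cO_v[s]$ has norm at most $1$.

By Lemma \ref{nbhd}, $\cC$ is nonempty, so it satisfies weak approximation. Choose an $x \in \cC(K)$ close to all the $x_v$, and let
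\[
\psi = x^p \in \fe
\]
be its $p$-curvature. The operator $\psi$ commutes with $x$, and it is $L$-linear because $\partial^p = 0$. Since $x_v^p = 0$, we may choose $x$ so that, for every $v \in S$,
\begin{equation} \label{small}
\|\psi\|_v \le 1 \qquad \text{and} \qquad \{ x' \in \cC(K_v) : \|x' - x\|_v \le \|\psi\|_v \} \subset \cW_v.
\end{equation}
Let $R \subset K$ be the semilocal Dedekind ring of the elements that are integral at $S$. The powers of $\psi$ lie in the Noetherian $R$-module $\Mat_{pn}(R)$, so there is a relation
\[
\textstyle \psi^{p^r} = \sum_{i = 0}^{r - 1} c_i \psi^{p^i} \qquad \text{with } r \ge 1 \text{ and } c_i \in R.
\]

We seek to correct $x$ by an operator
\[
\textstyle b = \sum_{i = 0}^{r - 1} g_i \psi^{p^i} \qquad \text{with } g_i \in L_E.
\]
By \S\ref{fix}, we have $x + b \in \cC(E)$. The algebra $L_E[\psi]$ is commutative, and $\mathrm{ad}(x)$ acts on it by applying $\partial$ to the coefficients. Hence every Lie monomial in $x$ and $b$ that involves $b$ at least twice vanishes, and Jacobson's formula for a $p$-th power becomes
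\[
\textstyle (x + b)^p = x^p + b^p + \mathrm{ad}(x)^{p - 1}(b) = \sum_{i = 0}^{r - 1} \big( g_{i - 1}^p + c_i g_{r - 1}^p + \partial^{p - 1}(g_i) \big) \psi^{p^i},
\]
where $g_{-1} = 1$. The map $g \mapsto g^p\, d\tau$ is a bijection from $L_E$ to $\Omega_E$, and, by \S\ref{conv} and Wilson's theorem,
\[
C(g^p\, d\tau) = -\partial^{p - 1}(g)\, d\tau.
\]
Therefore, $(x + b)^p = 0$ as soon as the forms $\omega_i = g_i^p\, d\tau$ satisfy
\begin{equation} \label{eqn}
C\omega_i = \omega_{i - 1} + c_i\, \omega_{r - 1} \qquad \text{for } 0 \le i < r, \qquad \text{where } \omega_{-1} = d\tau.
\end{equation}
This is a Cartier equation with $\gamma = (d\tau, 0, \dotsc, 0)$, and its coefficients are integral at $S$.

Suppose that \eqref{eqn} has a solution over $K'$ that is integral at every $w(v)$. It gives an $x' = x + b \in \cC(K')$ with $x'^p = 0$. At $w(v)$ the $g_i$ lie in $\cO_v^{1/p}$, so $\|b\|_v \le \|\psi\|_v$, and $x' \in \cW_v$ by \eqref{small}. Write $x' = k \partial k^{-1}$ with $k \in \GL_n(L_{K'})$. By \eqref{dict}, the point $z' = k^{-1} z$ lies in $Z(K')$. By Lemma \ref{nbhd} and the uniqueness in Cartier's theorem, for each $v \in S'$ there is an $h_v \in \GL_n(K_v)$ with
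\[
h_v^{-1} z' = (k h_v)^{-1} z \in U_v.
\]
If $h \in \GL_n(K')$ is close enough to $h_v$ at every $w(v)$, then $h^{-1} z'$ is the desired point.
\end{proof}

\section{Polynomial maps with prescribed local degrees} \label{line}

In order to apply \S\ref{cartier} without leaving the class of rational function fields, we need maps of the line to itself whose local degrees are divisible by $p$ above one finite set of places and that have a place of local degree $1$ above each member of another. We obtain them by composing a Dickson polynomial with additive polynomials.

\begin{prop} \label{maps}
For every finite set $S$ of finite places of $\bF(t)$, there is a finite set $S^+ \supset S$ of finite places with the following property. For every finite set $\Sigma$ of places disjoint from $S^+$ and every $e \ge 1$, there is a $\varphi \in \bF[u]$ with $\varphi' \neq 0$ such that, in the extension $\bF(u)/\bF(t)$ given by $t = \varphi(u)$,
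\begin{enumerate}[label={\upshape(\roman*)}]
\item \label{maps-i} above each $v \in S$ there is a place of local degree $1$;
\item \label{maps-ii} every place above $\Sigma \cup \{ \infty \}$ has local degree divisible by $p^e$; in particular, $p^e \mid \deg \varphi$.
\end{enumerate}
\end{prop}

\begin{proof}
We identify sets of finite places with Galois stable subsets of $\ov{\bF}$, and we discard $\infty$ from $\Sigma$. Choose a power $Q$ of $q$ with $S \subset \bF_Q$, and set
\[
\textstyle k_0 = \bF_{Q^2}, \qquad k_\infty = \bigcup_{j \ge 0} \bF_{Q^{2p^j}}, \qquad k'_\infty = \bigcup_{j \ge 0} \bF_{Q^{4p^j}}, \qquad S^+ = \{ \zeta + \zeta^{-1} \mid \zeta \in k_0^\times \}.
\]
Then $S \subset \bF_Q \subset S^+$. Moreover, if $\zeta + \zeta^{-1} \in k_\infty$, then $\zeta \in k'_\infty$.

\emph{Step 1: moving $\Sigma$ out of $k_\infty$.} Let $w = \zeta + \zeta^{-1}$ lie in $\Sigma \cap k_\infty$, so that $\zeta \in k'_\infty - k_0$. We claim that the order of $\zeta$ is divisible by a prime $\ell_w \nmid Q^2 - 1$.

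Otherwise, the degree $[k_0(\zeta) : k_0]$, which is the order of $Q^2$ modulo the order of $\zeta$, would be a product of primes that divide $Q^2 - 1$. This degree exceeds $1$ and divides some $2p^j$, so it would equal $2$, and $p$ would be odd. Then $w \in \bF_{Q^4} \cap k_\infty = k_0$, so $\zeta^{-1}$ would be the conjugate of $\zeta$ over $k_0$, that is, $\zeta^{Q^2 + 1} = 1$. Since $\gcd(Q^2 + 1, Q^2 - 1) = 2$ and $Q^2 + 1 \equiv 2 \bmod 4$, we would get $\zeta = \pm 1$, a contradiction.

Since $\ell_w \neq p$, the field $k'_\infty$ contains only finitely many roots of unity of $\ell_w$-power order. Let $m$ be a product of high powers of the primes $\ell_w$ (with $m = 1$ if there are none), so that $m$ is prime to $p(Q^2 - 1)$. Let $D_m \in \bF[u]$ be the Dickson polynomial, characterized by
\[
D_m(\xi + \xi^{-1}) = \xi^m + \xi^{-m}.
\]
If $D_m(\xi + \xi^{-1}) = w$ with $w$ as above, then $\xi^m = \zeta^{\pm 1}$, so a high power of $\ell_w$ divides the order of $\xi$, and hence $\xi \notin k'_\infty$. Preimages of points outside $k_\infty$ also lie outside $k_\infty$. Therefore,
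\[
D_m^{-1}(\Sigma) \cap k_\infty = \emptyset.
\]

Now let $v = \zeta + \zeta^{-1}$ lie in $S$, with $\zeta \in k_0^\times$. Choose an $m' \ge 1$ with $mm' \equiv 1 \bmod (Q^2 - 1)$ and set $\xi = \zeta^{m'}$. The point $v' = \xi + \xi^{-1} = D_{m'}(v)$ lies in $\bF(v)$ and satisfies $D_m(v') = v$. In addition,
\[
D_m'(v') = m\, \frac{\zeta - \zeta^{-1}}{\xi - \xi^{-1}} \quad \text{if } \zeta^2 \neq 1, \qquad \text{and} \qquad D_m'(v') = \pm m^2 \quad \text{if } \zeta^2 = 1.
\]
In both cases $D_m'(v') \neq 0$, so $v' \in \bF_Q$ defines a place of local degree $1$ above $v$.

\emph{Step 2: gaining a factor of $p$.} Let $\Sigma' \subset \ov{\bF} - k_\infty$ be finite. View $\ov{\bF}$ as an $\bF[T]$-module by letting $T$ act as the $q$-th power map, and set $f = [k_0 : \bF]$. The field $k_\infty$ is the set of elements killed by a power of $T^f - 1$. Choose a $d$ with $\Sigma' \subset \bF_{q^d} \not\subset k_\infty$, and let $P$ be the largest monic divisor of $T^d - 1$ that is prime to $T^f - 1$. Then $P(0) \neq 0$ and $\deg P > 0$, so $P$ acts on $\ov{\bF}$ through an additive polynomial $A \in \bF[u]$ that is \'{e}tale on the affine line and has degree divisible by $p$.

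Since $P$ is prime to $T^f - 1$, the map $A$ is bijective on every field between $\bF$ and $k_0$. Thus, every point of $\bF_Q$ has a preimage in $\bF_Q$ of local degree $1$.

On the other hand, $A(\bF_{q^d})$ is killed by $(T^d - 1)/P$, which divides a power of $T^f - 1$. Hence
\[
A(\bF_{q^d}) \subset k_\infty.
\]
Suppose that $A(y) = w \in \Sigma'$ and that $\nu = [\bF(y) : \bF(w)]$ is prime to $p$. Then
\[
w = A\big(\nu^{-1} \Tr_{\bF(y)/\bF(w)}(y)\big) \in A(\bF_{q^d}) \subset k_\infty,
\]
a contradiction. Thus, all the local degrees of $A$ above $\Sigma'$ are divisible by $p$. Finally, $A^{-1}(\Sigma')$ is again disjoint from $k_\infty$.

\emph{Step 3: conclusion.} Starting from $\Sigma' = D_m^{-1}(\Sigma)$, apply Step 2 successively $e$ times, each time replacing $\Sigma'$ by its preimage. If $A_1, \dotsc, A_e$ are the resulting polynomials, then
\[
\varphi = D_m \circ A_1 \circ \dotsb \circ A_e
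\]
satisfies \ref{maps-i} and \ref{maps-ii}, because local degrees are multiplicative and the local degree above $\infty$ is $\deg \varphi$.
\end{proof}

\section{Approximation of torsors} \label{proof}

We first carry out the inductive step in the setting of a fibration, and we then apply it to Frobenius kernels.

\begin{prop} \label{fib}
Let $X \ra Y$ be a smooth morphism of smooth $\bF$-varieties with $X(\bF) \neq \emptyset$. Assume that
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\GL_n$ acts on $X$ over $Y$, and every geometric fiber is equivariantly isomorphic to $\GL_n/N$ for some $N$ of height at most one;
\item \label{fib-ii} $Y(\bF(t))$ is dense in $\prod_{v \neq \infty} Y(\bF(t)_v)$.
\end{enumerate}
Then $X(K)$ is dense in $\prod_{v \in S} X(K_v)$ for every global field $K \supset \bF$ and every sparse $S$.
\end{prop}

\begin{proof}
We may assume that $S \neq \emptyset$. Fix nonempty open subsets $U_v \subset X(K_v)$ for $v \in S$, and set $K_0 = \bF(t)$. Since $S$ is sparse, it admits a degree preserving injection into the set of finite places of $K_0$. We use this injection to regard $S$ as a set of places of $K_0$ as well. Corresponding completions are Laurent series fields over the same extension of $\bF$, so we may fix isomorphisms of topological $\bF$-algebras
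\[
K_{0, v} \cong K_v \qquad \text{for } v \in S.
\]
Since $X$ is defined over $\bF$, they identify $U_v$ with an open subset of $X(K_{0, v})$.

Let $S^+$ be as in Proposition \ref{maps}, and set $U_v = X(K_{0, v}) \neq \emptyset$ for $v \in S^+ - S$. A smooth morphism is open on points with values in a local field. Hence \ref{fib-ii} gives a $y \in Y(K_0)$ whose fiber $Z = X_y$ satisfies
\[
Z(K_{0, v}) \cap U_v \neq \emptyset \qquad \text{for every } v \in S^+.
\]
We apply Proposition \ref{reduce} to $Z$, to $S^+$, and to these open sets. The result is a Cartier equation over $K_0$ whose coefficients are integral at $S^+$. Let $\Sigma$ be the finite set of places at which its coefficients are not integral, so that $\Sigma \cap S^+ = \emptyset$. Let $\wt{K}_0/K_0$ be the extension attached to the equation in \S\ref{pairing}, and fix an $e > \ord_p [\wt{K}_0 : K_0]$.

Proposition \ref{maps} supplies a separable extension $K_1 = \bF(u_1)$ of $K_0$ whose local degrees above $\Sigma$ are divisible by $p^e$, together with a place of local degree $1$ above each $v \in S$. Let $S_1$ be the set of these places, all of which are finite. By Lemma \ref{local}~\ref{local-a} and \ref{local-c}, the equation is solvable over every completion of $K_1$, and at $S_1$ it has integral solutions.

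A second application of Proposition \ref{maps}, now to $K_1$ and $S_1$ with the empty set in the role of $\Sigma$, supplies a separable extension $K_2 = \bF(u_2)$ of $K_1$ with $p^e \mid [K_2 : K_1]$. Above each $v \in S$, it has a place $w(v)$ that lies over $S_1$ and has local degree $1$ over $K_0$. Since $[\wt{K}_0 K_1 : K_1]$ divides $[\wt{K}_0 : K_0]$, Proposition \ref{global} applies to $K_2/K_1$ and gives a solution over $K_2$ that is integral at every $w(v)$. By Proposition \ref{reduce}, there is then a point
\[
\xi \in Z(K_2) \subset X(\bF(u_2))
\]
that is sent into $U_v$, for every $v \in S$, by the $\bF$-embedding
\[
\iota_v\colon \bF(u_2) \hookrightarrow K_{2, w(v)} = K_{0, v} \cong K_v.
\]

View $\xi$ as an $\bF$-morphism $B \ra X$ from a dense open subscheme $B$ of the affine line. The element $\iota_v(u_2)$ lies in $B(K_v)$, and $\xi$ maps it into $U_v$. By weak approximation in $K$, there is a $c \in K$ that is close to $\iota_v(u_2)$ at every $v \in S$. If it is close enough, then $c \in B(K)$ and the point $\xi(c) \in X(K)$ lies in every $U_v$.
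\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ is finite and connected, then $G_\red$ is trivial, so the assumption of \ref{main-b} holds. Moreover, finite sets of finite places of $\bF(t)$ are sparse. It therefore suffices to deduce the conclusion of \ref{main-c} from the assumption of \ref{main-b}.

Since $\bF$ is perfect, the $p^i$-th powers in $\cO(G)$ form a Hopf subalgebra. Let $G_i$ be the corresponding quotient of $G$. The map $G_i \ra G_{i + 1}$ is faithfully flat, and its kernel $N_i$ is the Frobenius kernel of $G_i$. If $p^j$ is a large power of $q$, then $f \mapsto f^{p^j}$ induces an isomorphism of Hopf $\bF$-algebras from $\cO(G_\red)$ to $\cO(G_j)$, so $G_j \cong G_\red$. By descending induction, we need only prove the conclusion of \ref{main-c} for $G_i$ under the assumption that the map in \ref{main-a} has dense image for $G_{i + 1}$.

Choose embeddings $G_i \subset \GL_n$ and $G_{i + 1} \subset \GL_m$, and consider the projection
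\[
X = (\GL_n \times \GL_m)/G_i \ra Y = \GL_m/G_{i + 1}.
\]
Both $X$ and $Y$ are smooth, being quotients of smooth groups, and $X(\bF) \neq \emptyset$. The projection is flat because $\GL_n \times \GL_m$ is faithfully flat over both $X$ and $Y$. Its fiber over the base point is
\[
(\GL_n \times G_{i + 1})/G_i \cong \GL_n/N_i.
\]
Due to the action of $\GL_m$, every geometric fiber is $\GL_n$-equivariantly isomorphic to this one; in particular, the projection is smooth. By the inductive assumption and Lemma \ref{top}~\ref{top-b}, the variety $Y$ satisfies \ref{fib-ii} of Proposition \ref{fib}. Therefore, $X(K)$ is dense in $\prod_{v \in S} X(K_v)$ for every $K$ and every sparse $S$.

The other projection $X \ra \GL_n/G_i$ is a $\GL_m$-torsor, so it is surjective on $K_v$-points. The same density thus holds for $\GL_n/G_i$, and it remains to apply Lemma \ref{top}~\ref{top-b} once more.
\end{proof}

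\appendix

\section{The topology on sets of torsors}

Let $K$ be a global field, and let $G$ be an affine $K$-group scheme of finite type. We recall the standard relation between the density in ($\star$) and weak approximation. For a general treatment of the topology on $H^1(K_v, G)$, see \cite{Ces15a}.

\begin{pp}[The definition]
Choose an embedding $G \subset \GL_n$ and set $X = \GL_n/G$. By Hilbert's Theorem 90, for every field $E \supset K$, taking the fiber of $\GL_n \ra X$ induces a bijection
\[
\GL_n(E) \backslash X(E) \cong H^1(E, G).
\]
We endow $H^1(K_v, G)$ with the quotient topology. The map $X(K_v) \ra H^1(K_v, G)$ is then open, as is every quotient by a group of homeomorphisms.
\end{pp}

\begin{lemma} \label{top} \hfill
\begin{enumerate}[label={\upshape(\alph*)}]
\item The topology does not depend on the embedding, and every homomorphism $G \ra G'$ of affine $K$-group schemes of finite type induces a continuous map $H^1(K_v, G) \ra H^1(K_v, G')$.
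\item \label{top-b} For a finite set $S$ of places, the map {\upshape($\star$)} has dense image if and only if $X(K)$ is dense in $\prod_{v \in S} X(K_v)$.
\end{enumerate}
\end{lemma}

\begin{proof} \hfill
\begin{enumerate}[label={(\alph*)}]
\item Given $G' \subset \GL_m$, the map on torsors is induced by the correspondence
\[
\GL_n/G \leftarrow (\GL_n \times \GL_m)/G \ra \GL_m/G'.
\]
The left arrow is a $\GL_m$-torsor, so it has sections Zariski locally, and the continuity follows. The case $G' = G$ gives the independence of the embedding.

\item Density of $X(K)$ clearly implies density in ($\star$). Conversely, let $U \subset \prod_{v \in S} X(K_v)$ be a nonempty open subset. Its image in $\prod_{v \in S} H^1(K_v, G)$ is open, so there are an $x \in X(K)$ and elements $h_v \in \GL_n(K_v)$ with $(h_v x)_{v \in S} \in U$. If $h \in \GL_n(K)$ is close enough to the $h_v$, then $hx \in U$. \qedhere
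\end{enumerate}
\end{proof}

\begin{thebibliography}{Dem26x}

\bibitem[AM76]{AM76} M.~Artin and J.~S.~Milne, \emph{Duality in the flat cohomology of curves}, Invent. Math. \textbf{35} (1976), 111--129.

\bibitem[BB07]{BB07} R.~Bezrukavnikov and A.~Braverman, \emph{Geometric Langlands correspondence for $\mathcal{D}$-modules in prime characteristic: the $\GL(n)$ case}, Pure Appl. Math. Q. \textbf{3} (2007), 153--179.

\bibitem[\v{C}es15a]{Ces15a} K.~\v{C}esnavi\v{c}ius, \emph{Topology on cohomology of local fields}, Forum Math. Sigma \textbf{3} (2015), e16.

\bibitem[\v{C}es15b]{Ces15b} K.~\v{C}esnavi\v{c}ius, \emph{Poitou--Tate without restrictions on the order}, Math. Res. Lett. \textbf{22} (2015), 1621--1666.

\bibitem[CZ15]{CZ15} T.-H.~Chen and X.~Zhu, \emph{Non-abelian Hodge theory for algebraic curves in characteristic $p$}, Geom. Funct. Anal. \textbf{25} (2015), 1706--1733.

\bibitem[DH21]{DH21} C.~Demarche and D.~Harari, \emph{Local-global principles for homogeneous spaces of reductive groups over global function fields}, arXiv:2107.08906.

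\bibitem[Dem26]{Dem26} J.~L.~Demeio, \emph{Solvable descent and the Grunwald problem for solvable groups}, arXiv:2604.18099.

\bibitem[\DJ{}on24]{Don24} A.~\DJ{}onlagi\'{c}, \emph{Brauer--Manin obstructions for homogeneous spaces of commutative affine algebraic groups over global fields}, arXiv:2410.12127.

\bibitem[\DJ{}on25]{Don25} A.~\DJ{}onlagi\'{c}, \emph{Separable pseudo-reductive bands with applications to rational points}, arXiv:2510.12973.

\bibitem[Gas59]{Gas59} W.~Gasch\"{u}tz, \emph{Fixk\"{o}rper von $p$-Automorphismengruppen rein-transzendenter K\"{o}rpererweiterungen von $p$-Charakteristik}, Math. Z. \textbf{71} (1959), 466--468.

\bibitem[Har07]{Har07} D.~Harari, \emph{Quelques propri\'{e}t\'{e}s d'approximation reli\'{e}es \`{a} la cohomologie galoisienne d'un groupe alg\'{e}brique fini}, Bull. Soc. Math. France \textbf{135} (2007), 549--564.

\bibitem[HW20]{HW20} Y.~Harpaz and O.~Wittenberg, \emph{Z\'{e}ro-cycles sur les espaces homog\`{e}nes et probl\`{e}me de Galois inverse}, J. Amer. Math. Soc. \textbf{33} (2020), 775--805.

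\bibitem[Kat70]{Kat70} N.~M.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. Inst. Hautes \'{E}tudes Sci. \textbf{39} (1970), 175--232.

\bibitem[Mes94]{Mes94} J.-F.~Mestre, \emph{Annulation, par changement de variable, d'\'{e}l\'{e}ments de $\mathrm{Br}_2(k(x))$ ayant quatre p\^{o}les}, C. R. Acad. Sci. Paris S\'{e}r. I Math. \textbf{319} (1994).

\bibitem[Neu79]{Neu79} J.~Neukirch, \emph{On solvable number fields}, Invent. Math. \textbf{53} (1979), 135--164.

\bibitem[Ser88]{Ser88} J.-P.~Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Mathematics, vol.~117, Springer, 1988.

\bibitem[UDF26]{Noe26} \emph{Unramified differential forms and the Noether problem in positive characteristic}, preprint (2026), arXiv:2612.37591.

\bibitem[Wan48]{Wan48} S.~Wang, \emph{A counter-example to Grunwald's theorem}, Ann. of Math. (2) \textbf{49} (1948), 1008--1009.

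\bibitem[Wei74]{Wei74} A.~Weil, \emph{Basic number theory}, 3rd ed., Springer, 1974.

\end{thebibliography}

\end{document}
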